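# Almost randomizing channels from coin tossing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aubrun showed that $Cd\log^6 d/\varepsilon^2$ independent samples from any isotropic measure on the unitary group $\mathcal U(d)$ give an $\varepsilon$-randomizing channel with positive probability. We give a short proof that uses no nets, covering numbers or Banach space geometry. It quotes only the Golden–Thompson inequality and Hoeffding's bound for coin tosses. The same proof lowers $\log^6 d$ to $\log^3 d$ and gives logarithmic dependence on the failure probability.

## 1. Introduction

A *state* is a positive semidefinite matrix of trace one. A probability measure $\mu$ on $\mathcal U(d)$ is *isotropic* if
$$\int UXU^*\,d\mu(U)=(\operatorname{tr}X)\,I/d$$
for every $d\times d$ matrix $X$. Examples are the Haar measure and the uniform measure on tensor products of Pauli matrices. A channel $\Phi$ is *$\varepsilon$-randomizing* if $\|\Phi(\rho)-I/d\|_\infty\le\varepsilon/d$ for every state $\rho$, where $\|\cdot\|_\infty$ is the operator norm. Throughout, $C$ denotes an absolute constant. We assume $d\ge2$, since $d=1$ is trivial.

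**Theorem.** *Let $U_1,\dots,U_N$ be independent samples from an isotropic measure on $\mathcal U(d)$, and let $0<\varepsilon,\delta<1$. If*
$$N\ \ge\ C\,\frac d{\varepsilon^2}\Big(\log^3d+\log\frac1\delta\Big),$$
*then with probability at least $1-\delta$ the channel $\Phi(\rho)=\frac1N\sum_{i=1}^N U_i\rho U_i^*$ is $\varepsilon$-randomizing.*

Taking $\delta=1/2$ gives Aubrun's main theorem [2, Theorem 2], for every isotropic measure and every $0<\varepsilon<1$.

### Previous work

For the Haar measure, Hayden, Leung, Shor and Winter [11] proved that $Cd\log d/\varepsilon^2$ samples suffice, and they asked about general isotropic measures. Aubrun [2] removed the logarithm in the Haar case and answered their question with the bound $Cd\log^6d/\varepsilon^2$. He also showed that some isotropic measures require order $d\log d$ samples.

His proof symmetrizes and then applies Dudley's entropy integral. The covering numbers are bounded by a volume argument and by an entropy lemma of Guédon, Mendelson, Pajor and Tomczak-Jaegermann [9]. That lemma rests on a duality theorem for covering numbers, and applying it requires uniform convexity and type 2 estimates for Schatten classes. Liu [14] used the same method for the restricted isometry property of Pauli measurements. Lancien and Majenz [15] used Aubrun's key lemma to treat $t$-designs. I know of no published proof of Aubrun's theorem by another route.

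The commutative analogue is restricted isometry for subsampled Fourier matrices. It has more elementary proofs, due to Haviv and Regev [10] and recently to Burstein, Iosevich and Krause [4]; see also [5]. The bound in [4] has only two logarithms at fixed $\varepsilon$. Its explicit form carries a factor $\varepsilon^{-5}$, which the authors remark can be reduced to $\varepsilon^{-2}\log(2/\varepsilon)$. These proofs construct a multiscale approximation of each vector, encode it, count the codes and take a union bound over them.

### What is new

The proof below never approximates, encodes or counts states. Uniformity over states comes from the inequality $\operatorname{tr}(\tau W)\le\lambda_{\max}(W)$ alone.

The task is to control a sum of squares $a_i^2$, where $a_i=\operatorname{tr}(\sigma H_i)$ is the bias of the coin obtained by measuring a $\pm1$-valued observable $H_i$ in a state $\sigma$. An unbiased estimator of $a_i^2$ from $k$ tosses expresses $a_i^2$ as a *linear* function of $\sigma^{\otimes k}$. Ordinary matrix concentration then handles all $\sigma$ at once.

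Using more tosses lowers the variance, but the logarithm of the dimension grows in proportion to $k$. The right $k$ depends on $a_i$, so we let a stopping time choose it. A sum over the possible values of this stopping time takes the place of chaining and of all the covering estimates.

This combination is the new point; its ingredients have precedents.

- Lemma 1 uses the method of Ahlswede and Winter [1], with a square subtracted in the exponent as in Oliveira [16]. Self-normalized inequalities of this kind are known [6, 13].
- Lemma 2 is in the spirit of Stein's two-stage sampling [17].
- Linearizing polynomials on tensor powers in order to apply matrix concentration appears, for example, in Briët and Gopi [3].

### The two quoted facts

* **Golden–Thompson** [7, 8]. For Hermitian matrices $A,B$, we have $\operatorname{tr}e^{A+B}\le\operatorname{tr}(e^Ae^B)$.
* **Hoeffding** [12]. The average of $k$ independent $\pm1$-valued variables of mean $a$ differs from $a$ by more than $s>0$ with probability at most $2e^{-ks^2/2}$.

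## 2. A matrix inequality

**Lemma 1.** *Let $X_1,\dots,X_N$ be independent, bounded, random Hermitian $D\times D$ matrices. Let $t>0$ and $0<\gamma<1$. With probability at least $1-\gamma$, every state $\tau$ satisfies*
$$\Big|\sum_i\operatorname{tr}\tau(X_i-\mathbb EX_i)\Big|\ \le\ t\sum_i\operatorname{tr}\tau(X_i^2+\mathbb EX_i^2)+\frac{\log(2D/\gamma)}t .$$

*Proof.* Replacing $X_i$ by $tX_i$, we may assume $t=1$. Let $(X_i')$ be an independent copy of $(X_i)$, and put $Y_i=X_i-X_i'$ and $Z_i=Y_i-Y_i^2/2$. Since $Y_i$ and $-Y_i$ have the same law and $\cosh y\le e^{y^2/2}$,
$$\mathbb Ee^{Z_i}=\mathbb E\big[\cosh(Y_i)\,e^{-Y_i^2/2}\big]\preceq I .$$
Golden–Thompson and independence let us remove the $Z_i$ one at a time:
$$\mathbb E\operatorname{tr}e^{Z_1+\dots+Z_N}\le\mathbb E\operatorname{tr}e^{Z_1+\dots+Z_{N-1}}\le\dots\le D .$$
We have $Y_i^2/2\preceq X_i^2+X_i'^2$, because the difference is $(X_i+X_i')^2/2$. Writing $\mathbb E'$ for expectation over the copy, we get
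$$W:=\sum_i\big(X_i-\mathbb EX_i-X_i^2-\mathbb EX_i^2\big)\ \preceq\ \mathbb E'\sum_iZ_i .$$
The function $A\mapsto e^{\lambda_{\max}(A)}$ is increasing, convex and at most $\operatorname{tr}e^A$. So Jensen's inequality gives $\mathbb Ee^{\lambda_{\max}(W)}\le D$. By Markov's inequality, with probability at least $1-\gamma/2$, all states $\tau$ satisfy
$$\operatorname{tr}(\tau W)\le\lambda_{\max}(W)\le\log(2D/\gamma).$$
Apply the same argument to $(-X_i)$. ∎

## 3. Estimating the squared bias of a coin

For $a\in[-1,1]$, let $P_a$ and $E_a$ denote probability and expectation for independent tosses $\xi_1,\xi_2,\ldots\in\{\pm1\}$ of mean $a$. Fix an integer $m\ge1$ and set
$$L=8m,\qquad K=2^mL,\qquad \mathcal K=\{2L,4L,8L,\dots,K\}.$$
Then $|\mathcal K|=m$ and $\sum_{k\in\mathcal K}1/k\le1/L$.

**Lemma 2.** *There are functions $f_k:\{\pm1\}^{3k}\to\mathbb R$, for $k\in\mathcal K$, whose moments $p_k(a)=E_af_k$ and $q_k(a)=E_af_k^2$ satisfy, for every $a\in[-1,1]$,*
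$$\sum_{k\in\mathcal K}p_k(a)=a^2,\qquad\sum_{k\in\mathcal K}k\,q_k(a)\le20L\,(a^2+2^{-m}).$$

*Proof.* Deal the tosses cyclically into three piles. Let $A_k,B_k,B_k'$ be the averages of the first $k$ tosses in the respective piles. Let $T$ be the smallest $k\in\mathcal K$ with $|A_k|\ge2\sqrt{L/k}$, and let $T=K$ if there is none. Define
$$f_k=\mathbf 1_{\{T=k\}}\,B_kB_k' .$$
This is a function of the first $3k$ tosses, and its definition does not involve $a$.

The piles are independent, $E_aB_k=a$, and $E_aB_k^2\le a^2+1/k$. Hence $p_k(a)=a^2P_a(T=k)$, which proves the identity. In the same way,
$$\sum_{k\in\mathcal K}k\,q_k(a)\le E_aV,\qquad\text{where}\quad V=T\Big(a^2+\frac1T\Big)^2=a^4T+2a^2+\frac1T .$$

Let $G$ be the event that $|A_k-a|\le\sqrt{L/k}$ for all $k\in\mathcal K$. Hoeffding's bound gives $P_a(G^c)\le2me^{-4m}$. On $G$ we have two estimates.

* If $T<K$, the threshold was reached at $T$, so $|a|\ge\sqrt{L/T}$. Thus $1/T\le a^2+2^{-m}$, and this also holds if $T=K$.
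* If $T>2L$, the threshold was not reached at $T/2$, so $|a|\le3\sqrt{2L/T}$. Thus $a^2T\le18L$, and this also holds if $T=2L$.

Therefore $V\le(18L+3)a^2+2^{-m}$ on $G$. Since $V\le4K$ always, the contribution of $G^c$ to $E_aV$ is at most
$$8m\,2^me^{-4m}L\le 2^{-m}L,$$
where we used $8m\,4^m\le32^m\le e^{4m}$. Adding the two contributions and using $L\ge8$ proves the inequality. ∎

## 4. Proof of the theorem

Take $m=\lceil\log_2d\rceil$ in Lemma 2, and set
$$\eta=\varepsilon/11,\qquad R=480\,m^2\log(2d)+20\log(2m/\delta).$$
Since $R\le C(\log^3d+\log(1/\delta))$, it is enough to prove the conclusion when $N\ge dR/\eta^2$.

**Step 1: turn estimators into matrices.** Let $H$ be Hermitian with $H^2=I$, and let $\Pi_{\pm1}=(I\pm H)/2$ be its spectral projections. For $f:\{\pm1\}^\ell\to\mathbb R$, define the Hermitian matrix
$$f[H]=\sum_{s\in\{\pm1\}^\ell}f(s)\,\Pi_{s_1}\otimes\dots\otimes\Pi_{s_\ell}.$$
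The tensor products are mutually orthogonal projections, so $f[H]^2=f^2[H]$. If $\sigma$ is a state and $a=\operatorname{tr}(\sigma H)$, then $\operatorname{tr}(\sigma\Pi_{\pm1})=(1\pm a)/2$. Consequently
$$\operatorname{tr}\big(\sigma^{\otimes\ell}f[H]\big)=E_af,\qquad\operatorname{tr}\big(\sigma^{\otimes\ell}f[H]^2\big)=E_af^2.\tag{1}$$

**Step 2: apply the matrix inequality.** The matrices
$$H_i=\begin{pmatrix}0&U_i^*\\U_i&0\end{pmatrix}$$
are independent and Hermitian, and $H_i^2=I$. For a state $\sigma$ on $\mathbb C^{2d}$, write
$$a_i=\operatorname{tr}(\sigma H_i),\qquad S=\frac1N\sum_ia_i^2 .$$
Below, $\mathbb E$ is expectation over the $U_i$ with $\sigma$ held fixed.

For each $k\in\mathcal K$, apply Lemma 1 with
$$X_i=f_k[H_i],\qquad D=(2d)^{3k},\qquad t=\frac{\eta k}{20L},\qquad\gamma=\frac\delta m .$$
None of these choices depends on $\sigma$. With probability at least $1-\delta$, all $m$ conclusions hold. We work on this event from now on.

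Taking $\tau=\sigma^{\otimes3k}$ and using (1), we obtain, for every $\sigma$ and every $k\in\mathcal K$,
$$\Big|\sum_i\big(p_k(a_i)-\mathbb Ep_k(a_i)\big)\Big|\le\frac{\eta}{20L}\sum_ik\big(q_k(a_i)+\mathbb Eq_k(a_i)\big)+\frac{20L}\eta\Big(3\log(2d)+\frac{\log(2m/\delta)}k\Big).$$
Sum over $k\in\mathcal K$, use Lemma 2 and divide by $N$. For every state $\sigma$ this gives
$$|S-\mathbb ES|\ \le\ \eta\,\big(S+\mathbb ES+2\cdot2^{-m}\big)+\frac R{\eta N}.\tag{2}$$

**Step 3: choose the state.** Let $x,y\in\mathbb C^d$ be unit vectors, and take $\sigma=vv^*$ with $v=(x,y)/\sqrt2$. Then $a_i=\operatorname{Re}(y^*U_ix)$, and isotropy gives
$$\mathbb ES\le\mathbb E|y^*U_1x|^2=1/d .$$
Put $\Delta=|S-\mathbb ES|$. We have $S\le\Delta+1/d$, $2^{-m}\le1/d$ and $R/(\eta N)\le\eta/d$. So (2) yields $\Delta\le\eta\Delta+5\eta/d$, and hence
$$\Delta\le\frac{5\eta}{(1-\eta)d}\le\frac\varepsilon{2d}.$$
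Replacing $y$ by $\sqrt{-1}\,y$ gives the same bound with imaginary parts in place of real parts. Adding the two bounds,
$$\Big|y^*\Phi(xx^*)y-\frac1d\Big|=\Big|\frac1N\sum_i|y^*U_ix|^2-\frac1d\Big|\le\frac\varepsilon d .$$
The supremum over $y$ gives $\|\Phi(xx^*)-I/d\|_\infty\le\varepsilon/d$. Every state on $\mathbb C^d$ is a convex combination of states $xx^*$, so $\Phi$ is $\varepsilon$-randomizing. ∎

## 5. A by-product

The same argument gives the low-rank restricted isometry property. For Pauli matrices, Liu [14] proved it with order $rd\log^6d$ samples. Below, $\|\cdot\|_2$ is the Hilbert–Schmidt norm.

**Corollary.** *In the setting of the theorem, let $1\le r\le d$ and suppose that $N\ge Crd\,\varepsilon^{-2}(\log^3d+\log(1/\delta))$. With probability at least $1-\delta$, every $d\times d$ matrix $M$ of rank at most $r$ satisfies*
$$\Big|\frac dN\sum_i|\operatorname{tr}(U_iM)|^2-\|M\|_2^2\Big|\le\varepsilon\|M\|_2^2 .$$

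*Proof.* The derivation of (2) is valid for every $m\ge1$. Take $m=\lceil\log_2(rd)\rceil$. For large enough $C$, the corresponding $R$ satisfies $N\ge rdR/\eta^2$.

By scaling, we may assume that $M$ has a singular value decomposition $M=\sum_{j\le r}s_jx_jy_j^*$ with $\sum_js_j=1$. Let $v_j=(x_j,y_j)/\sqrt2$ and $\sigma=\sum_js_jv_jv_j^*$. Then $a_i=\operatorname{Re}\operatorname{tr}(U_iM)$. By isotropy and Cauchy–Schwarz,
$$\theta:=\mathbb E|\operatorname{tr}(U_1M)|^2=\frac1d\sum_js_j^2=\frac{\|M\|_2^2}d\ge\frac1{rd}.$$
Thus $\mathbb ES\le\theta$, $2^{-m}\le\theta$ and $R/(\eta N)\le\eta\theta$. As in Step 3, (2) gives $|S-\mathbb ES|\le\varepsilon\theta/2$. Add the same bound for $\sqrt{-1}\,M$ and multiply by $d$. ∎

We do not claim that the exponent 3 is optimal. The commutative result [4] suggests that $d\log^2d$ samples may suffice in the theorem when $\varepsilon$ is fixed.
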